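\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{claim}{}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{corollary}[claim]{Corollary}
\newtheorem{definition}[claim]{Definition}

\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Cdb}{{\mathbb C}}
\newcommand{\Ndb}{{\mathbb N}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Df}{{\mathcal D}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Sy}{{\mathcal S}}

\begin{document}

\title[Preduals and commutative subspace lattices]{Preduals and
commutative subspace lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We settle the question of whether every commutative subspace lattice
(CSL) algebra has a unique predual. The answer is no: there is a CSL
algebra on a separable Hilbert space with two isometric preduals which
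are not even isomorphic. The answer is yes for lattices of finite width.
Indeed, the elements of any von Neumann algebra which leave invariant
finitely many commuting nests in that algebra form a space with a
strongly unique Banach space predual. The proof develops the method by
which Blecher and Magajna obtained automatic weak$^*$ continuity from
Tomiyama's trick. We also show that for a $\sigma$-weakly closed algebra
containing a masa, every Banach space predual is an operator space
predual and makes the product separately weak$^*$ continuous.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Sakai, the weak$^*$ topology of a von Neumann algebra is
determined by its norm. This may fail for a $\sigma$-weakly closed algebra
which is not selfadjoint, and one would like to know for which of the
standard classes of such algebras it remains true. Here we answer the
question for the reflexive algebras with commuting invariant projections,
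introduced by Arveson \cite{Arv}.

If $\Sy$ is a set of projections on a Hilbert space $H$, we write
$\Alg \Sy$ for the algebra of operators $T$ with $p^\perp T p = 0$ for all
$p \in \Sy$, where $p^\perp = 1-p$. If the projections in $\Sy$ commute,
then $\Alg \Sy$ is called a {\em CSL algebra}. It has {\em finite width}
if $\Sy$ can be taken to be a union of finitely many {\em nests}, that is,
totally ordered sets of projections.

The closest earlier work concerns algebras with many compact operators.
Ruan \cite{Ruan} showed that an algebra in which the compact operators are
$\sigma$-weakly dense has a unique operator space predual, and observed
that methods of Godefroy (see \cite{God}) give uniqueness of the Banach
space predual. Davidson and Wright \cite{DW} found a direct proof. By
\cite{LL}, these results cover the completely distributive CSL algebras,
and in particular the nest algebras. In another direction, Ando's theorem
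\cite{Ando} on $H^\infty$ of the disc has been extended to maximal
subdiagonal algebras of finite and of $\sigma$-finite von Neumann algebras
\cite{Ueda,BL}, to free semigroup algebras \cite{DW}, and to quotients of
the noncommutative analytic Toeplitz algebras \cite{KY}. However a CSL
algebra, even one of finite width, need not contain a nonzero compact
operator, and need not be subdiagonal. As far as we know it has been open
whether all CSL algebras have a unique predual, and also whether those of
finite width do. We show that the first statement is false and the second
is true.

Our positive results rest on an idea of Blecher and Magajna \cite{BM}.
A predual of $X$ gives a contractive projection from $X^{**}$ onto $X$.
They noticed that the trick in the proof of Tomiyama's theorem \cite{Tom}
forces this projection to commute with certain multiplications, which are
therefore weak$^*$ continuous, whichever predual was chosen. For a Banach
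space predual this applies to multiplication by the selfadjoint part of an
algebra. It can fail for the other elements \cite{BM2}. We find a
triangular form of the trick which recovers just enough of the missing
information to compare two preduals.

In Section 2 we construct the counterexample. It also has completely
isometric automorphisms which are not $\sigma$-weakly continuous. In
Section 3 we attach to a predual a bimodule which measures its distance
from the usual one, and we prove the triangular form of Tomiyama's trick.
In Section 4 we prove the uniqueness theorem for finite width. It holds
inside an arbitrary von Neumann algebra, so that it also covers all the
nest subalgebras of Gilfeather and Larson \cite{GL}. Finally, in Section 5
we show that the main theorem of \cite{BM} applies to every Banach space
predual of an algebra containing a masa, and we deduce another criterion
for uniqueness.

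We end this section with notation and background. By a {\em predual} of a
Banach space $X$ we mean a closed subspace $Y$ of $X^*$ such that the
canonical map $X \to Y^*$ is a surjective isometry. We call $\sigma(X,Y)$
the {\em $Y$-topology}. If there is exactly one such subspace, then $X$ has
a {\em strongly unique predual}. Equivalently, $X$ is a dual space and
every isometry from $X$ onto a dual Banach space is weak$^*$ continuous.
Sakai's theorem \cite[Corollary 1.13.3]{Sak} says that von Neumann algebras
have this property. If $X$ is a $\sigma$-weakly closed space of operators,
then $X_*$ denotes its usual predual. If $Y$ is a predual of $X$, and $Z$
is a subspace of $X$ which is closed in the $Y$-topology, then the
restrictions to $Z$ of the elements of $Y$ form a predual of $Z$.

A series $\sum_j u_j$ in a Banach space is {\em weakly unconditionally
Cauchy} if its finite subsums are uniformly bounded. The space has
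Pe{\l}czy\'nski's {\em property} (u) if for each weakly Cauchy sequence
$(y_n)$ there is such a series with $y_n - \sum_{j \leq n} u_j \to 0$
weakly. This property is preserved by isomorphisms, and passes to closed
subspaces (see \cite{Pel} or \cite[Proposition 1.c.3]{LT}). A {\em masa} is
a maximal abelian selfadjoint subalgebra of $B(H)$. Results from \cite{BM}
are numbered as in the preprint of July 2004.

\section{A CSL algebra with two preduals}

If $K$ is a countable compact space, then $c_0(K)$ and $C(K)$ are both
preduals of $\ell^1(K)$. We shall reproduce this inside a CSL algebra. The
passage from a closed subset of a group to a bimodule over a masa goes back
to Arveson \cite{Arv} and Froelich \cite{Fro}, and the subset which we use
is a Kronecker set in a group of exponent two.

Fix an infinite countable compact metric space $K$. Such a space is totally
disconnected. Let $\Gamma$ be the countable discrete group of continuous
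functions $K \to \{1,-1\}$, and let $G$ be its dual group, written
additively. Then $G$ is compact, metrizable and totally disconnected.
Evaluation embeds $K$ homeomorphically in $G$, and we regard $K$ as a subset
of $G$. Each $\chi \in \Gamma$ is then a character of $G$ which extends the
given function on $K$. For a clopen set $C \subset K$, we write $\chi_C$
for the element of $\Gamma$ which is $-1$ on $C$ and $1$ on $K \setminus C$.

Let $H = L^2(G)$, let $D = L^\infty(G)$ act on $H$ by multiplication, and
let $\lambda_g$ be translation by $g \in G$. Then
$\chi \lambda_g \chi = \chi(g) \lambda_g$ for $\chi \in \Gamma$. A clopen set
$V \subset G$ is a union of cosets of an open subgroup, and hence $V + C$ is
clopen for every $C \subset G$. For closed $C \subset K$, set
$$
X_C = \{ T \in B(H) : T L^2(V) \subset L^2(V + C)
\ \textrm{for all clopen} \ V \subset G \} .
$$
This is a $\sigma$-weakly closed $D$-bimodule. An operator leaving every
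such $L^2(V)$ invariant commutes with $D$, and so belongs to $D$. It
follows that $X_{\{k\}} = D \lambda_k$, and also that
$$
\A \; = \; \left[ \begin{array}{cc} D & X_K \\ 0 & D \end{array} \right]
\; \subset \; B(H \oplus H)
$$
equals $\Alg \Sy$, where $\Sy$ consists of the commuting projections
$1_V \oplus 0$ and $1_{V+K} \oplus 1_V$, for clopen $V \subset G$. Thus $\A$
is a CSL algebra.

Below, $T = \sum_k T_k$ means that $\sum_k |\varphi(T_k)| < \infty$ and
$\varphi(T) = \sum_k \varphi(T_k)$, for every $\varphi \in B(H)_*$. For a
clopen set $C \subset K$, define
$$
S_C(T) = \tfrac{1}{2} (T - \chi_C T \chi_C), \qquad T \in B(H) .
$$
This map is a $\sigma$-weakly continuous contraction, and
$S_C(d \lambda_k) = 1_C(k) \, d \lambda_k$ for $d \in D$ and $k \in K$.

\begin{lemma} \label{dec}
Each $T \in X_K$ may be written uniquely as $T = \sum_{k \in K} T_k$, with
$T_k \in D \lambda_k$. We have $S_C(T) = \sum_{k \in C} T_k$ for clopen
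$C \subset K$, and
\begin{equation} \label{var}
\sum_{k \in K} |\varphi(T_k)| \leq 2 \Vert \varphi \Vert \Vert T \Vert ,
\qquad \varphi \in B(H)_* .
\end{equation}
Conversely, if $R_k \in D \lambda_k$ and the finite subsums of $\sum_k R_k$
are uniformly bounded, then $\sum_k R_k$ is an element of $X_K$.
\end{lemma}

\begin{proof}
Let $T \in X_K$, and suppose that $\chi_C$ has the constant value $c$ on a
clopen set $V \subset G$. Then $\chi_C = -c$ on $V + C$, and $\chi_C = c$ on
$V + (K \setminus C)$. Since $T 1_V = 1_{V+K} T 1_V$, we obtain
$$
S_C(T) 1_V = \tfrac{1}{2} (1 - c \chi_C) T 1_V = 1_{V+C} \, T 1_V .
$$
Any clopen subset of $G$ is a finite disjoint union of clopen sets on which
finitely many given characters are constant. Hence $S_C(T) \in X_C$ and
$S_K(T) = T$, and $C \mapsto S_C(T)$ is finitely additive.

If $C_1, \ldots, C_m$ is a clopen partition of $K$ and $\epsilon_i = \pm 1$,
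then $\sum_i \epsilon_i S_{C_i}(T) = \chi T \chi$, where $\chi \in \Gamma$
equals $\epsilon_i$ on $C_i$. Considering real and imaginary parts, we see
that $\sum_i |\varphi(S_{C_i}(T))| \leq 2 \Vert \varphi \Vert \Vert T \Vert$.
By the Riesz representation theorem, $C \mapsto \varphi(S_C(T))$ extends to a
measure $\mu_\varphi$ on $K$ of norm at most
$2 \Vert \varphi \Vert \Vert T \Vert$.

Given $k \in K$, choose clopen sets $C_n$ decreasing to $\{k\}$. Then
$S_{C_n}(T)$ converges $\sigma$-weakly to an operator $T_k$ with
$\varphi(T_k) = \mu_\varphi(\{k\})$ for all $\varphi$. For clopen
$V \subset G$ we have $V + C_n = V + k$ when $n$ is large. Therefore
$T_k \in X_{\{k\}} = D \lambda_k$. Since $K$ is countable, $\mu_\varphi$ is
the sum of its atoms. This gives (\ref{var}) and the formulae for $T$ and
$S_C(T)$.

If also $T = \sum_k R_k$ with $R_k \in D \lambda_k$, then
$S_{C_n}(T) = \sum_{l \in C_n} R_l$. Letting $n \to \infty$ gives $T_k = R_k$.
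Finally, if the finite subsums of a series $\sum_k R_k$ are uniformly
bounded, then $\sum_k |\varphi(R_k)| < \infty$ for all $\varphi$. The series
thus has a $\sigma$-weak sum, and this lies in $X_K$ if every $R_k$ does.
\end{proof}

Let $J = K \cup \{\Delta\}$, where $\Delta$ is an extra symbol. For
$a \in \A$ with 1-2 entry $T$, let $P_\Delta(a)$ be the diagonal part of
$a$, and let $P_k(a)$ be the matrix with $T_k$ in the 1-2 entry and zeros
elsewhere. For $F \subset J$ and $\epsilon : K \to \{1,-1\}$, set
$$
P_F(a) = \sum_{j \in F} P_j(a), \qquad
\gamma_\epsilon(a) = P_\Delta(a) + \sum_{k \in K} \epsilon(k) P_k(a) .
$$
These are elements of $\A$, by (\ref{var}).

\begin{proposition} \label{aut}
Each $\gamma_\epsilon$ is a completely isometric automorphism of $\A$, and
each $P_F$ is a contractive projection. If $\epsilon$ is not continuous,
then $\gamma_\epsilon$ is not $\sigma$-weakly continuous.
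\end{proposition}

\begin{proof}
Choose $\chi_n \in \Gamma$ converging pointwise on $K$ to $\epsilon$. By
(\ref{var}) and dominated convergence,
$(\chi_n \oplus \chi_n) \, a \, (\chi_n \oplus \chi_n) \to \gamma_\epsilon(a)$
$\sigma$-weakly. So $\gamma_\epsilon$ is completely contractive. By the
uniqueness in Lemma \ref{dec}, it is its own inverse. It fixes the diagonal
and acts on $X_K$ as a $D$-bimodule map, so it is multiplicative. Each
$P_F$ is idempotent, and equals $\frac{1}{2}(I \pm \gamma_\epsilon)$ for a
suitable $\epsilon$.

If $\epsilon$ is not continuous, choose $k_n \to k$ with
$\epsilon(k_n) = -\epsilon(k)$. Then $\lambda_{k_n} \to \lambda_k$ strongly,
whereas $\epsilon(k_n) \lambda_{k_n} \to -\epsilon(k) \lambda_k$.
\end{proof}

This already shows that the predual of $\A$ is not strongly unique. To
obtain a predual which differs from $\A_*$ as a Banach space, we isolate
all the points of $K$. For $j \in J$ let
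$Y_j = \{ \varphi \circ P_j : \varphi \in \A_* \}$, and let $Y$ be the closed
span of these subspaces in $\A^*$.

\begin{proposition} \label{second}
The space $Y$ is a predual of $\A$, and it has property {\rm (u)}.
\end{proposition}

\begin{proof}
The range of $P_j$ is $\sigma$-weakly closed, being a copy of $D$ or of
$D \oplus D$. Let $(a_t)$ be a universal net in the unit ball of $\A$, and
let $b_j \in P_j(\A)$ be the $\sigma$-weak limit of $(P_j(a_t))$. By
Proposition \ref{aut}, $\Vert \sum_{j \in F} b_j \Vert \leq 1$ for finite
$F$. By Lemma \ref{dec}, $b = \sum_j b_j$ is in the unit ball of $\A$, and
$P_j(b) = b_j$. Hence $y(a_t) \to y(b)$ for $y \in Y$. Thus the image of the
unit ball of $\A$ in $Y^*$ is weak$^*$ compact. It is also absolutely
convex, and it norms $Y$, so it is the whole unit ball of $Y^*$. Since $Y$
separates the points of $\A$, it is a predual.

The contractions $P_F^*$ leave $Y$ invariant, and $y = \sum_j P_j^* y$ in
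norm for $y \in Y$. Indeed both facts are clear on the span of the $Y_j$.
Also, $Y_j$ is isometric to the usual predual of $P_j(\A)$. So it is an
$L^1$-space, and is weakly sequentially complete.

Identify $J$ with $\Ndb$, and let $(y_n)$ be a weakly Cauchy sequence in the
unit ball of $Y$. Let $u_j \in Y_j$ be the weak limit of $(P_j^* y_n)_n$.
The finite subsums of $\sum_j u_j$ have norm at most $1$. The sequence
$z_n = y_n - \sum_{j \leq n} u_j$ is therefore weakly Cauchy, and
$P_j^* z_n \to 0$ weakly for each $j$. We must show that $z_n \to 0$ weakly.

By Mazur's theorem, we may choose inductively convex combinations $w_m$ of
$\{ z_n : n \geq m \}$, and consecutive disjoint finite intervals $I_m$, such
that $\Vert w_m - P_{I_m}^* w_m \Vert \to 0$. The sequence $(w_m)$ is weakly
Cauchy too. Fix $a \in \A$, let $c = \lim_n z_n(a) = \lim_m w_m(a)$, and let
$F = \bigcup_m I_{2m}$. Then $w_m(P_F(a))$ tends to $c$ along the even
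integers, and to $0$ along the odd integers. Hence $c = 0$.
\end{proof}

\begin{theorem} \label{counter}
There is a CSL algebra on a separable Hilbert space which has two preduals
that are not isomorphic as Banach spaces.
\end{theorem}

\begin{proof}
Take $K$ to be the ordinal interval $[0,\omega^\omega]$. By Proposition
\ref{second}, it suffices to show that $\A_*$ fails property (u).

For $g \in C(K)$, and $a \in \A$ with 1-2 entry $T$, set
$$
\psi_g(a) = \sum_{k \in K} g(k) \, \langle T_k 1, 1 \rangle ,
$$
where $1 \in H$ is the constant function. By (\ref{var}),
$\Vert \psi_g \Vert \leq 2 \Vert g \Vert$. Taking $T = \lambda_k$ shows that
$\Vert \psi_g \Vert \geq \Vert g \Vert$. If $g = 1_C$ for a clopen set $C$,
then $\psi_g(a) = \langle S_C(T) 1, 1 \rangle$, so that $\psi_g \in \A_*$.
Such functions span a dense subspace of $C(K)$. Thus $\A_*$ contains a
subspace isomorphic to $C(K)$.

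It is well known that $C(K)$ fails property (u), but we include the
argument. Let $h(k) = 1$ if the Cantor-Bendixson rank of $k$ is finite and
even, and $h(k) = 0$ otherwise. Since $K$ is countable, $h$ is the pointwise
limit of a bounded sequence in $C(K)$, and such a sequence is weakly Cauchy.
Property (u) would give $u_j \in C(K)$, which we may take to be real, such
that $h = \sum_j u_j$ pointwise and $w = \sum_j |u_j|$ is bounded. Both
$w + h$ and $w - h$ are then lower semicontinuous. A point $k$ of finite
rank $m \geq 1$ is a limit of points $k_n$ of rank $m-1$, and
$|h(k_n) - h(k)| = 1$. Hence $\liminf_n w(k_n) \geq w(k) + 1$. So there is a
point of rank $m-1$ at which $w$ is at least $w(k) + \frac{1}{2}$. Repeating
this gives $\sup w \geq m/2$. Since $K$ has points of every finite rank,
this is a contradiction.
\end{proof}

{\bf Remark.} If $\epsilon$ is not continuous, then $\gamma_\epsilon - I$ is
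a completely bounded derivation of $\A$ which is not $\sigma$-weakly
continuous. It is a derivation because its range has square zero.

\section{Modules, and a triangular form of Tomiyama's trick}

Let $X$ be a $\sigma$-weakly closed subspace of a von Neumann algebra $M$.
We identify $X^{**}$ with the weak$^*$ closure of $X$ in $M^{**}$. A predual
$Y$ of $X$ gives a contractive projection $q : X^{**} \to Y^* = X$, namely
restriction to $Y$. Its kernel is $Y^\perp$, and it is continuous from the
weak$^*$ topology to the $Y$-topology. We write $q_0$ for the projection
which corresponds to $X_*$. This is the restriction of the canonical normal
$*$-homomorphism $M^{**} \to M$. Hence $q_0(a \eta b) = a q_0(\eta) b$ for
$\eta \in X^{**}$, whenever $a, b \in M$ and $a X b \subset X$.

\begin{definition}
The {\em defect} of the predual $Y$ is the subspace $\Df = q(\Ker q_0)$
of $X$.
\end{definition}

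The following is \cite[Lemma 3.1]{BM}. By symmetry it also holds for right
modules.

\begin{lemma} \label{bm} {\rm (Blecher-Magajna)}
A contractive linear projection from a nondegenerate left operator module
over a $C^*$-algebra onto a submodule is a module map.
\end{lemma}

\begin{lemma} \label{defect}
Let $X, Y$ and $\Df$ be as above. Suppose that $X$ is a nondegenerate
$D_1$-$D_2$-bimodule, for $C^*$-subalgebras $D_1$ and $D_2$ of $M$. Then:
\begin{enumerate}
\item [{\rm (1)}] $Y = X_*$ if and only if $\Df = 0$.
\item [{\rm (2)}] $q$ is a $D_1$-$D_2$-bimodule map, and $\Df$ is a
sub-bimodule of $X$.
\item [{\rm (3)}] If $r \in D_1$ and $r' \in D_2$ are projections, and
$r X r'$ has a strongly unique predual, then $r \Df r' = 0$.
\end{enumerate}
We assume here that $D_1$ and $D_2$ have identities, which need not be the
identity of $M$.
\end{lemma}

\begin{proof}
(1) \ We have $\eta - q_0(\eta) \in \Ker q_0$ for $\eta \in X^{**}$. So
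$\Df = 0$ if and only if $q = q_0$, that is, if and only if
$Y^\perp = (X_*)^\perp$.

(2) \ Apply Lemma \ref{bm} to $q$, and note that $\Ker q_0$ is a
sub-bimodule of $X^{**}$.

(3) \ By (2), the second adjoint of the map $x \mapsto r x r'$ leaves
$Y^\perp$ invariant. Hence this map is continuous for the $Y$-topology, and
its range $Z = r X r'$ is closed in that topology. Thus $Y$ and $X_*$ both
restrict to preduals of $Z$, and by hypothesis they induce the same topology
on $Z$. If $\eta \in \Ker q_0$, choose a net $(x_t)$ in $X$ converging
weak$^*$ to $\eta$. Then $r x_t r' \to 0$ $\sigma$-weakly, and
$r x_t r' \to r q(\eta) r'$ in the $Y$-topology. So $r q(\eta) r' = 0$.
\end{proof}

Lemma \ref{bm} says nothing about multiplication by an element whose
adjoint does not preserve the module. The next result is our substitute.
It concerns multiplication by $T v^*$, an operator of square zero. In
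Tomiyama's trick one adds a large multiple of an orthogonal element. Here
the two summands are not orthogonal, but their cross term can be absorbed.

\begin{lemma} \label{tri}
Let $Z$ be a subspace of a unital $C^*$-algebra $B$, and let $\Phi$ be a
contractive linear projection from $Z$ onto a subspace $X$. Let $p \in B$ be
a projection, let $v \in X$ be a partial isometry, and let $T \in X$ and
$\eta \in Z$. Suppose that
$$
p v = p \eta = 0, \qquad p T = T = T v^* v, \qquad T v^* \eta \in Z .
$$
If $\Phi(\eta) = v$ and $\Phi(T v^* \eta) = 0$, then $T = 0$.
\end{lemma}

\begin{proof}
If $T \neq 0$, we may assume that $\Vert T \Vert = 1$. Set $f = v^* v$,
$b = f - T^* T$ and $z = v^* \eta$. Then $b \geq 0$ and $f z = z$. For
$t > 0$ consider the element
$$
y = t (T + v) + (\eta - T z)
$$
of $Z$. Since $T^* v = 0$ and $T^* \eta = 0$, we have
$$
(T+v)^* (T+v) = 2f - b, \qquad (T+v)^* (\eta - Tz) = b z ,
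$$
and $(\eta - Tz)^* (\eta - Tz) = \eta^* \eta + z^* T^* T z$. Expanding
$(t - z)^* b (t - z) \geq 0$ gives $t (bz + z^* b) \leq t^2 b + z^* b z$.
Therefore
\begin{align*}
y^* y & = t^2 (2f - b) + t (bz + z^* b) + \eta^* \eta + z^* T^* T z \\
& \leq 2 t^2 f + z^* z + \eta^* \eta ,
\end{align*}
so that $\Vert y \Vert^2 \leq 2 t^2 + 2 \Vert \eta \Vert^2$.

On the other hand, $\Phi(y) = t T + (t+1) v$. Since $T^* T$ is a positive
element of $f B f$ of norm $1$,
$$
\Vert \Phi(y) \Vert^2 = \Vert t^2 T^* T + (t+1)^2 f \Vert = t^2 + (t+1)^2 .
$$
As $\Phi$ is contractive, we conclude that
$2t + 1 \leq 2 \Vert \eta \Vert^2$ for every $t > 0$, which is absurd.
\end{proof}

\section{Finite width and duality}

In this section $M$ is a von Neumann algebra, $\Sy$ is a set of commuting
projections in $M$, and
$$
A = M \cap \Alg \Sy, \qquad D = A \cap A^* = M \cap \Sy' .
$$
Thus $D$ is a von Neumann algebra, and $\Sy$ is contained in its center. If
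$e, e' \in D$ are projections, then $e A e'$ is a $\sigma$-weakly closed
$e D e$-$e' D e'$-bimodule. Multiplication by $p \in \Sy$ on either side is
part of this bimodule action, since $p e \in e D e$ and $e' p \in e' D e'$.

We first show that a predual which differs from the usual one must do so on
an off-diagonal corner. This needs no restriction on the width.

\begin{theorem} \label{detect}
Let $e, e' \in D$ be projections, and let $Y$ be a predual of $X = e A e'$,
with defect $\Df$. If $p \Df p^\perp = 0$ for every $p \in \Sy$, then
$Y = X_*$.
\end{theorem}

\begin{proof}
Since $\Df \subset A$, we also have $p^\perp \Df p = 0$ for $p \in \Sy$. Hence
$\Df \subset e D e'$. Suppose that $\Df$ contains an element $x \neq 0$.
Choose $0 < \delta < \Vert x \Vert^2$, and let $h(s) = s^{-1/2}$ for
$s > \delta$, and $h(s) = 0$ otherwise. Then $h(x^* x) \in e' D e'$. By Lemma
\ref{defect} (2), $u = x \, h(x^* x)$ belongs to $\Df$, and it is a nonzero
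partial isometry in $D$. Set $r = u u^* \in e D e$ and
$r' = u^* u \in e' D e'$, and choose $\zeta \in \Ker q_0$ with $q(\zeta) = u$.

We claim that
\begin{equation} \label{corner}
p \, (r X r') \, p^\perp = 0, \qquad p \in \Sy .
\end{equation}
Let $T$ belong to the left side. We shall apply Lemma \ref{tri} to the
projection $q : X^{**} \to X$, with $B = M^{**}$, and with
$$
v = p^\perp u p^\perp = u p^\perp, \qquad \eta = p^\perp \zeta p^\perp .
$$
Here $v \in X$ is a partial isometry with $v^* v = r' p^\perp$. Hence
$p T = T = T v^* v$, and clearly $p v = p \eta = 0$. We have $q_0(\eta) = 0$,
and $q(\eta) = v$ by Lemma \ref{defect} (2).

Since $v^* \in D \subset A$, the element $T v^*$ lies in $e A e$. So
$T v^* X \subset X$. Consequently $T v^* \eta \in X^{**}$, and
$q_0(T v^* \eta) = T v^* q_0(\eta) = 0$. It follows that
$q(T v^* \eta) \in \Df$. But $T v^* \eta = p (T v^* \eta) p^\perp$, and so by
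Lemma \ref{defect} (2) again,
$$
q(T v^* \eta) = p \, q(T v^* \eta) \, p^\perp \in p \Df p^\perp = 0 .
$$
Thus $T = 0$ by Lemma \ref{tri}, which proves (\ref{corner}).

By (\ref{corner}), every element of $r X r'$ commutes with $\Sy$. That is,
$r X r' = r D r'$. The map $d \mapsto u d$ is an isometry from the von
Neumann algebra $r' D r'$ onto this space, which therefore has a strongly
unique predual by Sakai's theorem. By Lemma \ref{defect} (3),
$r \Df r' = 0$. This is a contradiction, since $u = r u r'$. Hence
$\Df = 0$, and $Y = X_*$ by Lemma \ref{defect} (1).
\end{proof}

Our main positive result follows by induction on the width. The corners
$e A e'$ are included in the statement in order to make the induction work.

\begin{theorem} \label{width}
Let $\N_1, \ldots, \N_n$ be mutually commuting nests of projections in a von
Neumann algebra $M$, and let
$$
A = M \cap \Alg \N_1 \cap \cdots \cap \Alg \N_n .
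$$
Then $A$ has a strongly unique predual. So does $e A e'$, for any
projections $e, e' \in A$.
\end{theorem}

\begin{proof}
Let $\Sy = \N_1 \cup \cdots \cup \N_n$. The projections $e$ and $e'$ lie in
$D$. If $n = 0$, then $\Sy$ is empty, and the hypothesis of Theorem
\ref{detect} holds vacuously. Suppose that $n \geq 1$, and that the result
is known for $n-1$ nests. Let $Y$ be a predual of $X = e A e'$, with defect
$\Df$.

Fix $p \in \N_i$, and let $A_i$ be the algebra defined in the same way as
$A$, but with the nest $\N_i$ omitted. Any $s \in \N_i$ satisfies either
$p^\perp s = 0$ or $s^\perp p = 0$. Hence $p M p^\perp \subset \Alg \N_i$.
Since $p e$ and $e' p^\perp$ are projections in $D \subset A_i$, it follows
that
$$
p X p^\perp = (p e) \, A \, (e' p^\perp) = (p e) \, A_i \, (e' p^\perp) .
$$
This space has a strongly unique predual, by the inductive hypothesis. By
Lemma \ref{defect} (3), $p \Df p^\perp = 0$. This holds for all $p \in \Sy$,
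and so $Y = X_*$ by Theorem \ref{detect}.
\end{proof}

Taking $M = B(H)$, and then taking $n = 1$, we obtain:

\begin{corollary} \label{csl}
Every CSL algebra of finite width has a strongly unique predual.
\end{corollary}

\begin{corollary} \label{nsva}
Every nest subalgebra of a von Neumann algebra has a strongly unique
predual.
\end{corollary}

In particular, every surjective linear isometry between two of these
algebras is a $\sigma$-weak homeomorphism. Note that Corollary \ref{nsva}
requires neither $\sigma$-finiteness, nor a normal conditional expectation
onto the diagonal. An example covered by both corollaries is the algebra of
bounded measurable functions from $[0,1]$ into the nest algebra of a
continuous nest on $L^2[0,1]$. It contains no nonzero compact operator.

\medskip

{\bf Remark.} Finitely many nests cannot be replaced by countably many in
Theorem \ref{width}. Indeed the set $\Sy$ which defines the algebra of
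Theorem \ref{counter} is countable.

\section{Algebras containing a masa}

For a general operator algebra, a Banach space predual need not make the
product separately weak$^*$ continuous \cite{BM2}. We show next that this
cannot happen for a CSL algebra, even when the predual is not unique. We
use \cite[Theorem 4.1]{BM}, which states that every left multiplier of a
dual operator space is weak$^*$ continuous. In particular, the product of an
operator algebra is separately weak$^*$ continuous with respect to any
operator space predual \cite[Corollary 4.3]{BM}. The step which takes us
from Banach spaces to operator spaces is Smith's argument for the automatic
complete boundedness of module maps \cite{Smi}.

\begin{theorem} \label{masa}
Let $A$ be a $\sigma$-weakly closed subalgebra of $B(H)$ which contains a
masa, and let $Y$ be any Banach space predual of $A$. Then the canonical map
$A \to Y^*$ is a complete isometry, where $Y$ has the operator space
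structure inherited from $A^*$. The product of $A$ is separately continuous
in the $Y$-topology.
\end{theorem}

\begin{proof}
We may suppose that the masa is $D = L^\infty(\mu)$, acting on
$H = L^2(\mu)$. By Lemma \ref{defect} (2), the projection $q : A^{**} \to A$
is a $D$-bimodule map. Let $[\eta_{ij}] \in M_n(A^{**})$, and let $(\xi_j)$
and $(\zeta_i)$ be unit vectors in $H^n$. Set
$\xi = (\sum_j |\xi_j|^2)^{1/2}$ and $\zeta = (\sum_i |\zeta_i|^2)^{1/2}$.
These are unit vectors in $H$. We can write $\xi_j = b_j \xi$ and
$\zeta_i = a_i^* \zeta$, where $a_i, b_j \in D$, $\sum_i a_i a_i^* \leq 1$ and
$\sum_j b_j^* b_j \leq 1$. Then
$$
\Bigl| \sum_{i,j} \langle q(\eta_{ij}) \xi_j , \zeta_i \rangle \Bigr|
= \Bigl| \Bigl\langle q \Bigl( \sum_{i,j} a_i \eta_{ij} b_j \Bigr) \xi ,
\zeta \Bigr\rangle \Bigr| \leq \Vert [\eta_{ij}] \Vert .
$$
So $q$ is completely contractive. It therefore induces a complete
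contraction from $Y^* = A^{**} / Y^\perp$ onto $A$. The inverse of this map
is the canonical map $A \to Y^*$, which is also completely contractive. This
proves the first assertion, and the second follows from the result of
\cite{BM} quoted above.
\end{proof}

Thus the two preduals in Theorem \ref{counter} are both operator space
preduals, and both make $\A$ a dual operator algebra. Another consequence is
that, in the presence of a masa, the compact operators in the theorems of
\cite{Ruan,DW} need not be dense.

\begin{corollary} \label{cpt}
Let $A$ be a $\sigma$-weakly closed subalgebra of $B(H)$ which contains a
masa. Suppose that the compact operators in $A$ have no nonzero common null
vector, and that their ranges span a dense subspace of $H$. Then $A$ has a
strongly unique predual.
\end{corollary}

\begin{proof}
Let $Y$ be a predual, let $\eta \in \Ker q_0$, and choose a bounded net
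$(a_t)$ in $A$ converging weak$^*$ to $\eta$. Then $a_t \to 0$
$\sigma$-weakly. So if $k, k' \in A$ are compact, then $k a_t k' \to 0$ in
norm. By Theorem \ref{masa}, $k a_t k' \to k \, q(\eta) \, k'$ in the
$Y$-topology. Hence $k \, q(\eta) \, k' = 0$ for all such $k$ and $k'$, and
the hypotheses give $q(\eta) = 0$. Now apply Lemma \ref{defect} (1).
\end{proof}

{\bf Remark.} Let $B$ be any CSL algebra on $H$. Consider the upper
triangular $3 \times 3$ operator matrices on $\Cdb \oplus H \oplus \Cdb$ whose
central entry is in $B$. They form a CSL algebra. Its first row and last
column consist of rank one operators, and these satisfy the hypotheses of
Corollary \ref{cpt}. So every CSL algebra, including the one in Theorem
\ref{counter}, is a corner of a CSL algebra with a strongly unique predual.
In particular, uniqueness cannot be characterized by excluding a list of
corners. We do not have a description, in terms of the lattice, of exactly
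which algebras of infinite width have a unique predual.

\end{document}
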